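# Distributed Saddle-Point Learning: The Optimal Trade-off Between Samples and Communication Rounds

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to logarithmic factors, how accurately $M$ agents with $n$ i.i.d. samples each can solve a stochastic convex-concave saddle-point problem in $R$ communication rounds. Let the loss gradients be bounded by $G$ and $L$-Lipschitz, on a high-dimensional domain of diameter $D$. Over master/workers networks, the optimal expected duality gap is

$$\tilde\Theta\left(\frac{GD}{\sqrt{Mn}}+\frac{\min\{GD,\,LD^2\}}{R\sqrt n}\right).$$

Thus, when $LD\ge G$, matching the accuracy of the pooled data takes $\tilde\Theta(\sqrt M)$ rounds. Up to logarithms, neither smoothness nor larger local datasets reduce this number, unlike in minimization. The lower bound holds for arbitrary randomized protocols with unlimited local computation and messages of polynomial length. The matching algorithm needs neither smoothness nor similarity of Hessians, and its error does not depend on the dimension. It also runs on mesh networks, where it needs an optimal $\tilde\Theta(\sqrt M)$ rounds on the two-dimensional torus and $\tilde\Theta(M)$ on the ring. The bounds based on similarity give $M$ and $M^{3/2}$.

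## 1 Introduction

We consider stochastic convex-concave saddle-point problems (SPPs) shared by $M$ agents:

$$\min_{x\in X}\max_{y\in Y}\ f(x,y):=\frac1M\sum_{m=1}^M \mathbb E_{\xi\sim\mathcal D_m}\,\ell(x,y;\xi).\tag{P}$$

Agent $m$ holds $n$ independent samples from $\mathcal D_m$. Our main case is the **i.i.d. setting**, in which all the $\mathcal D_m$ coincide. One agent alone can then reach a duality gap of order $1/\sqrt n$, and a machine holding all the data can reach $1/\sqrt{Mn}$ [2]. Reaching the second accuracy is called *linear speed-up*. We ask how many communication rounds it takes, over **(i) master/workers** networks and **(ii) mesh** networks.

**Statistical similarity:** Beznosikov, Scutari, Rogozin and Gasnikov [1] approached this question through a deterministic surrogate. They assume that the local Hessians differ by at most $\delta$ and that the problem is $\mu$-strongly-convex-strongly-concave. They show that about $\delta/\mu$ rounds are necessary and sufficient, with an extra factor $1/\sqrt\rho$ on a mesh with eigengap $\rho$. In learning, $\delta\approx1/\sqrt n$ and $\mu\approx1/\sqrt{Mn}$, which suggests $\sqrt M$ rounds.

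The surrogate does not settle the learning question, for two reasons.

First, the lower bound of [1] uses functions split by an adversary, and it applies only to algorithms that obey a span condition. Random data can be much easier. For minimization, the corresponding lower bound [3] suggests $M^{1/4}$ rounds, yet polylogarithmically many suffice on random data once $n\gtrsim M$ [4].

Second, the upper bound needs Hessians that concentrate uniformly over the domain. For non-quadratic losses this costs a dimension-dependent factor, and for nonsmooth losses it is unavailable.

**Major contributions:**

**(a) Lower complexity bounds.** On i.i.d. data with smooth losses, every protocol has expected gap $\tilde\Omega(\min\{GD,LD^2\}/(R\sqrt n))$ (Theorem 1). In the strongly-convex-strongly-concave case, $\tilde\Omega(L/(\mu\sqrt n))$ rounds are needed even for constant accuracy (Theorem 2). Local computations and message encodings are arbitrary, and the message length enters only through its logarithm. To our knowledge, these are the first polynomial round lower bounds for SPPs with i.i.d. data and unrestricted local computation.

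**(b) Near optimal algorithms.** One method, in which all agents work in parallel, attains these bounds up to logarithmic factors (Theorems 3–5). It covers nonsmooth losses and non-identical distributions. On a mesh, the cost of sampling noise depends on an average over the spectrum of the gossip matrix instead of on $1/\rho$. With i.i.d. data, the method therefore beats the decentralized lower bound of [1] by a polynomial factor.

### 1.1 Related works

**Methods exploiting similarity:** For minimization, see [5, 6, 7]. A recent second-order method reaches statistical accuracy in $\tilde O(\max\{(Mn)^{1/7},M^{1/4}\})$ rounds [8]. For SPPs, the results of [1] were extended to optimal local computation [7] and to client sampling [9]. The case in which the two players are the agents is treated in [10]. The lower bounds in this line of work assume a span condition and an adversarial split.

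**Random data:** For minimization with condition number $\kappa$, Lee, Lin, Ma and Yang [4] obtain $\tilde O(1+\sqrt{\kappa/n})$ rounds, using an extra random subsample on each machine. They also prove a lower bound for a restricted class of first-order methods. The bounds of [11, 12] concern stochastic gradient oracles, whereas our agents see their sample functions in full.

For smooth SPPs, a dimension-free rate $L/(\mu\sqrt n)$ is what variance reduction [13] would lead one to expect. For nonsmooth SPPs, the standard options are much slower than our method. Passing stochastic gradient descent-ascent from agent to agent takes $M$ rounds, and the usual analysis of operator splitting gives $\sqrt{Mn}$.

**Lower bounds without structural assumptions:** Bounds on the total number of bits appear in [14, 15, 16]. Arjevani and Shamir [3] prove an assumption-free bound for one round and ask for one with many rounds. They also point out that their bounds do not cover randomly partitioned data.

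**Ideas we borrow:** Our hard instance starts from a bilinear chain, as in [1]. We hide the chain as a planted path in a tree, a model studied in [17]. We embed the tree using thresholded, nearly orthogonal vectors, in the spirit of [18]. The analysis draws on pointer chasing [19] and on information arguments from distributed estimation [20, 21].

Our algorithm combines the Chambolle–Pock iteration [22], analyzed as in [23], with the gradient correction of [5] and recursive regularization [24, 25]. That the whole gossip spectrum matters under independent noise was observed for decentralized SGD in [26].

### 1.2 Notation

Norms are Euclidean or spectral. The symbols $c,C$ denote positive absolute constants that may change between occurrences. The notation $\tilde O,\tilde\Omega,\tilde\Theta$ hides polylogarithmic factors in $M,n,R$, the dimension $d$ and the message length $B$. Total variation distance is $\mathrm{TV}$, and information is measured in nats. A point $z^\star\in\mathcal Z$ *solves* an operator $A$ if $\langle A(z^\star),z-z^\star\rangle\ge0$ for all $z\in\mathcal Z$. A continuous, strongly monotone operator on a compact convex set has exactly one solution.

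## 2 Setup and Background

**Problem setting:** Write $z=(x,y)$ and $\mathcal Z=X\times Y\subset\mathbb R^{2d}$. Define

$$F(z;\xi)=\big(\nabla_x\ell(z;\xi),\,-\nabla_y\ell(z;\xi)\big),\qquad F_m=\mathbb E_{\xi\sim\mathcal D_m}F(\cdot\,;\xi),\qquad F=\frac1M\sum_mF_m .$$

Accuracy is measured on the population objective:

$$\mathrm{gap}(x,y)=\max_{y'\in Y}f(x,y')-\min_{x'\in X}f(x',y).$$

**Assumption 1.** The set $\mathcal Z$ is convex and compact, with diameter at most $D$. Each $\ell(\cdot\,;\xi)$ is convex-concave and continuously differentiable near $\mathcal Z$, and $\ell(z;\cdot)$ is integrable. On $\mathcal Z$, the operator $F(\cdot\,;\xi)$ has norm at most $G$ and is $L$-Lipschitz, where $L\in(0,\infty]$.

With $H=\min\{2G,LD\}$, it follows that

$$\|F(z;\xi)-F(z';\xi)\|\le H\qquad(z,z'\in\mathcal Z).\tag{1}$$

Since $L=\infty$ is allowed, differentiability is only a convenience. Suppose the losses are merely convex-concave and $G$-Lipschitz on a fixed neighborhood of $\mathcal Z$. The agents can mollify them at an arbitrarily small radius $\varepsilon$, which changes the gap by at most $2G\varepsilon$.

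**Assumption 2 (similar distributions).** For all $z,z'\in\mathcal Z$,

$$\frac1M\sum_m\|(F_m-F)(z)-(F_m-F)(z')\|^2\le\zeta^2.\tag{2}$$

In the i.i.d. setting $\zeta=0$. If the population functions are $\delta$-related in the sense of [1], one can take $\zeta=2\delta D$.

**Network setting:** The $M\ge2$ agents are the vertices of a connected graph of diameter $\Delta$. Let $W$ be a symmetric stochastic matrix supported on the edges and the diagonal, with eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_M$. Put

$$\rho=1-\lambda_2,\qquad \chi=\frac1M\sum_{i\ge2}\frac1{1-\lambda_i}\le\frac1\rho .$$

We model a master/workers network by the complete graph with $W=\frac1M\mathbf 1\mathbf 1^\top$, so that $\Delta=\rho=1$ and $\chi\le1$. This only strengthens the lower bounds. On this graph our algorithm uses nothing but averages, which a master can compute.

### 2.1 Motivating examples

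**Policy evaluation.** With linear features, the loss is $y^\top(b_\xi-A_\xi x)-\frac12y^\top C_\xi y$ with $C_\xi\succeq0$. The coupling matrix $A_\xi$ is random, which is the source of hardness in Section 3.

**Constrained learning.** The Lagrangian is $g_0(x;\xi)+\sum_jy_jg_j(x;\xi)$ with $y\ge0$. For hinge or absolute losses $g_j$, there are no Hessians to compare, but our upper bounds apply.

## 3 Lower Complexity Bounds

### 3.1 Optimization/communication oracle

**Definition 1 (Protocol).** An $(R,B)$-protocol, for integers $R,B\ge1$, knows $\ell$, $\mathcal Z$ and the graph. It may use shared and private randomness.

- **Local computation:** each agent may compute any function of its samples, its randomness and the messages it has received.
- **Communication:** in each of $R$ rounds, each agent sends a string of $B$ bits to each neighbor.
- **Output:** a designated agent returns a point $\hat z=(\hat x,\hat y)\in\mathcal Z$.

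Some limit on $B$ is necessary, since otherwise the agents could exchange their samples. Let $M_R$ be the number of agents within distance $R$ of the designated one, and put

$$\Lambda=\ln(2MRBn),\qquad d_0=Cn^2(R\Lambda)^7 .$$

The dimension $d_0$ grows only polylogarithmically with $B$. The results below therefore allow $B$ to be any fixed power of $d$, which is enough to send entire Hessians.

### 3.2 Lower complexity bounds

**Theorem 1.** *Let $d\ge d_0$, and let $X=Y$ be a ball in $\mathbb R^d$ such that $\mathcal Z$ has diameter $D$. For every graph, all $G,L>0$ and every $(R,B)$-protocol, there is an i.i.d. instance satisfying Assumption 1 on which*

$$\mathbb E\,\mathrm{gap}(\hat z)\ \ge\ c\left(\frac{GD}{\sqrt{M_R\,n}}+\frac{\min\{GD,LD^2\}}{\Lambda\,R\sqrt n}\right).$$

**Corollary 1.** *In the setting of Theorem 1, let $LD\ge G$. A protocol that guarantees $\mathbb E\,\mathrm{gap}\le A\,GD/\sqrt{Mn}$ must have $R\ge c\sqrt M/(A\Lambda)$ and $M_R\ge cM/A^2$.*

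**Theorem 2.** *Let $X=Y$ be the unit ball of $\mathbb R^d$ with $d\ge d_0$, let $0<\mu\le L/2$, and suppose that*

$$R\Lambda\le \frac{cL}{\mu\sqrt n}.$$

*For every graph and every $(R,B)$-protocol, there is an i.i.d. instance with $L$-smooth, $\mu$-strongly-convex-strongly-concave losses and $G\le2L$ whose saddle point $z^*$ satisfies*

$$\Pr\big(\|\hat z-z^*\|^2\ge 1/50\big)\ge1/2 .$$

**Corollary 2.** *If in addition $Mn\ge CL^2/\mu^2$, then with probability at least $1/4$ the output is at distance at least $1/10$ from the saddle point of the pooled empirical objective.*

Corollary 2 concerns the finite-sum problem of [1]. Taking $\mu$ of order $L/\sqrt{Mn}$ shows that $\tilde\Omega(\sqrt M)$ rounds are necessary for it on random data.

SPPs are harder than minimization here because a bilinear term remains convex-concave when its sign is flipped. Each link of a bilinear chain can therefore be multiplied by a random sign with bias of order $1/\sqrt n$, which a single agent can barely detect. Convex quadratic links do not admit such noise.

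We place a chain of length $T$ along a hidden path in a binary tree, and give all other links unbiased signs. Three steps, carried out in Appendix A, complete the argument.

1. The tree has exponentially many nodes, but it can be embedded in polynomial dimension while every sample loss stays convex-concave and $O(1)$-smooth.
2. Any point with gap much smaller than $1/(T\sqrt n)$ reveals the end of the path.
3. Each round uncovers only $O(\Lambda)$ further levels of the path.

## 4 Optimal algorithms

The basic stage is a primal-dual iteration for the consensus constraint. Let $\hat F_m$ be the average of $F(\cdot\,;\xi)$ over a batch of agent $m$'s samples. Put $\hat F=\frac1M\sum_m\hat F_m$ and $\mathcal L=(I-W)/4$.

**Algorithm 1 (one stage).**

*Input:* a common point $z\in\mathcal Z$, a common affine regularizer $r$, a number $\mu>0$ such that every $\hat F_m+r$ is $\mu$-strongly monotone, and an integer $K$. Set $\gamma=16/(\mu K)$.

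1. Compute $\hat F(z)$ by global averaging. Set $u_m^0=z$ and $h_m^0=\hat F_m(z)-\hat F(z)$.
2. For $k=0,\dots,K-1$, every agent $m$ does the following.
   - (i) It finds the solution $u_m^{k+1}\in\mathcal Z$ of the operator $u\mapsto\hat F_m(u)+r(u)-h_m^k+(u-u_m^k)/\gamma$.
   - (ii) It communicates with its neighbors and sets $h_m^{k+1}=h_m^k-\gamma^{-1}\sum_j\mathcal L_{mj}(2u_j^{k+1}-u_j^k)$.
3. Return $z^+=\frac1{MK}\sum_m\sum_{k=1}^Ku_m^k$, computed by global averaging.

Step 2(i) is a local strongly-convex-strongly-concave SPP. A global average takes at most $2\Delta$ rounds on a spanning tree, so a stage takes at most $K+4\Delta$ rounds.

The analysis compares the local operators at only two points: $z$ and the solution of $F+r$. Neither point depends on the batch, so no uniform concentration is needed.

A stage controls the distance to a solution. To control the gap without smoothness, we run stages with increasing regularization. Put

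$$S=\lceil\log_2(Mn)\rceil,\qquad n_0=\lfloor n/S\rfloor,\qquad V=\sqrt{\zeta^2/\rho+\chi H^2/n_0}.$$

**Algorithm 2 (full method).** Choose $z_0\in\mathcal Z$ and set

$$K=\Big\lfloor\frac R{2S}\Big\rfloor,\qquad \mu_s=\frac{2^{s+3}}D\left(\frac{8V}K+\frac G{\sqrt{Mn_0}}\right).$$

For $s=0,\dots,S-1$, let $z_{s+1}$ be the output of Algorithm 1 run from $z_s$ with:

- a fresh batch of $n_0$ samples per agent;
- the modulus $\mu_s$;
- the regularizer $r_s(u)=\sum_{j\le s}\mu_j(u-z_j)$.

Return $z_S$.

### 4.1 Centralized case (master/workers systems)

**Theorem 3.** *Under Assumptions 1–2, let $n\ge S$ and $R\ge8S$. Algorithm 2 can be run in $R$ rounds with messages of $O(d\log(dMnR))$ bits, and*

$$\mathbb E\,\mathrm{gap}(z_S)\le CS^{5/2}\left(\frac{GD}{\sqrt{Mn}}+\frac{\min\{GD,LD^2\}}{R\sqrt n}+\frac{\zeta D}R\right).$$

Together with Theorem 1, this gives our main result.

**Corollary 3.** *Consider the i.i.d. setting on a master/workers network, with $n\ge S$, $R\ge8S$, $d\ge d_0$ and $B\ge Cd\log(dMnR)$. The minimax expected gap over $(R,B)$-protocols is*

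$$\tilde\Theta\left(\frac{GD}{\sqrt{Mn}}+\frac{\min\{GD,LD^2\}}{R\sqrt n}\right).$$

For $\delta$-related distributions, the last term of Theorem 3 is $\tilde O(\delta D^2/R)$. This is the convex-concave rate of [1].

### 4.2 Distributed case (mesh networks)

**Theorem 4.** *Under Assumptions 1–2, let $n\ge S$ and $R\ge8S\Delta$. Algorithm 2 can be run in $R$ rounds with messages of $O(d\log(dMnR/\rho))$ bits, and*

$$\mathbb E\,\mathrm{gap}(z_S)\le CS^{5/2}\left(\frac{GD}{\sqrt{Mn}}+\frac{\sqrt\chi\,\min\{GD,LD^2\}}{R\sqrt n}+\frac{\zeta D}{R\sqrt\rho}\right).$$

With i.i.d. data, linear speed-up therefore takes $\tilde O(\Delta+\sqrt{\chi M})$ rounds.

Consider a torus of fixed dimension $q$ and side $N=M^{1/q}$, with the lazy random walk. The numbers $1-\lambda_i$ are of order $\|k\|^2/N^2$, where $k$ ranges over the nonzero integer frequencies in a box of side $N$ centered at the origin. Hence $\chi=O(M)$ for $q=1$, $\chi=O(\log M)$ for $q=2$, and $\chi=O(1)$ for $q\ge3$.

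The method thus needs $\tilde O(M)$ rounds on the ring and $\tilde O(\sqrt M)$ rounds on the other tori. Both are optimal by Corollary 1, since $M_R\le2R+1$ on the ring.

**Theorem 5.** *Under Assumption 1, let $n\ge S$ and $L<\infty$. Suppose every loss is $\mu$-strongly-convex-strongly-concave, and (2) holds with $\delta\|z-z'\|$ in place of $\zeta$. Run Algorithm 1 $S$ times in succession with exact messages, fresh batches of size $n_0$, $r=0$, and*

$$K=\left\lceil\frac{32}\mu\Big(\frac\delta{\sqrt\rho}+L\sqrt{\chi/n_0}\Big)\right\rceil .$$

*After at most $S(K+4\Delta)$ rounds, $\mathbb E\|z_S-z^*\|^2\le CSG^2/(\mu^2Mn)$.*

For i.i.d. data on a master/workers network, this is $\tilde O(1+L/(\mu\sqrt n))$ rounds, matching Theorem 2.

## 5 Conclusion

We have characterized, up to logarithms, the trade-off between samples and communication rounds for learning saddle points over master/workers networks. The $\sqrt M$ rounds suggested by similarity are necessary for every protocol with messages of polynomial length, even on i.i.d. data. They are also sufficient without smoothness. The additional factor $1/\sqrt\rho$ on meshes is not intrinsic to i.i.d. data.

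Several questions remain open:

- Our upper and lower bounds differ by logarithmic factors.
- The lower bound uses non-quadratic losses in polynomially large dimension.
- The mesh bounds are shown to be tight on tori and expanders, but not on every graph.
- We prove no lower bound for the term in $\zeta$. For $\delta$-related functions, it matches the lower bounds of [1] in their oracle model.
- We have not optimized the cost of local computation.

## References

[1] A. Beznosikov, G. Scutari, A. Rogozin, A. Gasnikov. Distributed saddle-point problems under similarity. NeurIPS, 2021.

[2] A. Nemirovski, A. Juditsky, G. Lan, A. Shapiro. Robust stochastic approximation approach to stochastic programming. SIAM J. Optim., 2009.

[3] Y. Arjevani, O. Shamir. Communication complexity of distributed convex learning and optimization. NeurIPS, 2015.

[4] J. D. Lee, Q. Lin, T. Ma, T. Yang. Distributed stochastic variance reduced gradient methods by sampling extra data with replacement. JMLR, 2017.

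[5] O. Shamir, N. Srebro, T. Zhang. Communication-efficient distributed optimization using an approximate Newton-type method. ICML, 2014.

[6] Y. Zhang, L. Xiao. DiSCO: Distributed optimization for self-concordant empirical loss. ICML, 2015.

[7] D. Kovalev, A. Beznosikov, E. Borodich, A. Gasnikov, G. Scutari. Optimal gradient sliding and its application to distributed optimization under similarity. NeurIPS, 2022.

[8] Y. Sokolov, M. Mashtaler, A. Gasnikov, M. Takáč, D. Kamzolov, A. Agafonov. Application of optimal inexact second-order acceleration to distributed stochastic optimization under statistical similarity. arXiv:2609.21878, 2026.

[9] Q. Zhou, H. Ye, L. Luo. Near-optimal distributed minimax optimization under the second-order similarity. NeurIPS, 2024.

[10] R. Luo, A. Rodomanov, S. U. Stich. Efficient gradient methods for distributed saddle problems. arXiv:2605.18604, 2026.

[11] B. Woodworth, B. Bullins, O. Shamir, N. Srebro. The min-max complexity of distributed stochastic convex optimization with intermittent communication. COLT, 2021.

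[12] A. Beznosikov, V. Samokhin, A. Gasnikov. Distributed saddle-point problems: lower bounds, near-optimal and robust algorithms. arXiv:2010.13112.

[13] B. Palaniappan, F. Bach. Stochastic variance reduction methods for saddle-point problems. NeurIPS, 2016.

[14] J. Tsitsiklis, Z.-Q. Luo. Communication complexity of convex optimization. J. Complexity, 1987.

[15] D. Alistarh, J. Korhonen. Towards tight communication lower bounds for distributed optimisation. NeurIPS, 2021.

[16] M. Ghadiri, Y. T. Lee, S. Padmanabhan, W. Swartworth, D. Woodruff, G. Ye. Improving the bit complexity of communication for distributed convex optimization. STOC, 2024.

[17] E. Arias-Castro, E. Candès, H. Helgason, O. Zeitouni. Searching for a trail of evidence in a maze. Ann. Statist., 2008.

[18] V. Feldman. Generalization of ERM in stochastic convex optimization: the dimension strikes back. NeurIPS, 2016.

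[19] N. Nisan, A. Wigderson. Rounds in communication complexity revisited. SIAM J. Comput., 1993.

[20] O. Shamir. Fundamental limits of online and distributed algorithms for statistical learning and estimation. NeurIPS, 2014.

[21] M. Braverman, A. Garg, T. Ma, H. Nguyen, D. Woodruff. Communication lower bounds for statistical estimation problems via a distributed data processing inequality. STOC, 2016.

[22] A. Chambolle, T. Pock. A first-order primal-dual algorithm for convex problems with applications to imaging. J. Math. Imaging Vis., 2011.

[23] B. He, X. Yuan. Convergence analysis of primal-dual algorithms for a saddle-point problem: from contraction perspective. SIAM J. Imaging Sci., 2012.

[24] Z. Allen-Zhu. How to make the gradients small stochastically. NeurIPS, 2018.

[25] R. Bassily, C. Guzmán, M. Menart. Differentially private algorithms for the stochastic saddle point problem with optimal rates for the strong gap. COLT, 2023.

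[26] T. Vogels, H. Hendrikx, M. Jaggi. Beyond spectral gap: the role of the topology in decentralized learning. NeurIPS, 2022.

# Supplementary Material

The table gives the number of rounds needed for linear speed-up on i.i.d. data when $LD\ge G$, omitting logarithms. The last column evaluates the bound of [1] at $\delta/\mu=\sqrt M$.

| network | lower | upper | similarity bound |
|---|---|---|---|
| master/workers, expanders | $\sqrt M$ | $\sqrt M$ | $\sqrt M$ |
| two-dimensional torus | $\sqrt M$ | $\sqrt M$ | $M$ |
| ring | $M$ | $M$ | $M^{3/2}$ |

## A Lower Complexity Bounds

Fix an integer $T\ge1$ and set

$$\beta=\frac1{2\sqrt n},\qquad \alpha=\frac1{2\sqrt T},\qquad \tau=c_0\beta T^{-3/2},\qquad \eta=\frac{\tau^2}{20}.$$

The absolute constant $c_0\le1/8$ is chosen in Lemma 2. Note that $\tau\le\alpha/8$ and $\tau\le1/T$. Until the final rescaling, $X=Y$ is the unit ball.

**The tree.** Let $\mathcal T$ be the set of nonempty binary strings of length at most $T$. Write $a^-$ for the parent of $a$, that is, $a$ without its last bit.

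If $d\ge4(T+1)/\eta^2$, there are unit vectors $(v_a)_{a\in\mathcal T}$ in $\mathbb R^d$ with $|\langle v_a,v_b\rangle|\le\eta$ for $a\ne b$. Indeed, take independent normalized sign vectors. By Hoeffding's inequality, each of the fewer than $2^{2T+1}$ pairs fails with probability at most $2e^{-2(T+1)}$.

Write $x_a=\langle v_a,x\rangle$ and $y_a=\langle v_a,y\rangle$, and adopt the convention $x_\emptyset=\alpha$. The Gram matrix of at most $1/\eta$ of the vectors has norm at most $2$. Hence

$$\sum_{a\in A}x_a^2\le2\|x\|^2\qquad\text{whenever }A\subset\mathcal T,\ |A|\le1/\eta.\tag{3}$$

In particular, for $\|x\|\le1$ the *active set*

$$\mathcal A(x)=\{a\in\mathcal T:|x_a|>\tau\}$$

has at most $2/\tau^2$ elements. Otherwise, a subset of size $\lfloor2/\tau^2\rfloor+1$ would violate (3).

**The loss.** Fix a smooth odd function $\sigma$ with $|\sigma|\le2$, $\sigma(t)=t$ for $|t|\le1$, and $\sigma(t)=0$ for $|t|\ge2$. Define $e$ and $\psi$ by

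$$e(s,t)=st-\tau^2\sigma(s/\tau)\sigma(t/\tau),\qquad \psi(0)=\psi'(0)=0,\qquad\psi''(t)=6|\sigma''(t/\tau)|.$$

These functions have the following properties:

- $e=0$ on $[-\tau,\tau]^2$, and $|e(s,t)-st|\le4\tau^2$ everywhere.
- $\psi=0$ on $[-\tau,\tau]$, and $0\le\psi(t)\le C\tau|t|$ everywhere.
- All second derivatives of $e$ and $\psi$ are bounded by an absolute constant.

For $\xi\in\{-1,1\}^{\mathcal T}$, let

$$\ell(x,y;\xi)=\sum_{a\in\mathcal T}\xi_a\big[e(x_{a^-},y_a)-e(x_a,y_a)\big]+\sum_{a\in\mathcal T}\big[\psi(x_a)-\psi(y_a)\big].\tag{4}$$

**The distribution.** For $\omega\in\{0,1\}^T$, let $\omega_t$ be its prefix of length $t$. Under $\mathcal D_\omega$ the signs $\xi_a$ are independent. They have mean $\beta$ on the path $\{\omega_1,\dots,\omega_T\}$ and mean $0$ elsewhere. Write $f_\omega$ and $\mathrm{gap}_\omega$ for the resulting objective and gap.

**Lemma 1.** *For every $\xi$, the function (4) is twice continuously differentiable and convex-concave. On $\mathcal Z$, its gradient has norm at most $C_0$ and is $C_0$-Lipschitz, for an absolute constant $C_0$.*

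**Proof.** First regard the $x_a$ and $y_a$ as independent variables. Each $e$-term involves at most one $x$-variable and one $y$-variable, so the $xx$ and $yy$ blocks of the Hessian are diagonal.

Each variable occurs in at most three $e$-terms. Moreover,

$$|\partial_{ss}e(s,t)|\le2|\sigma''(s/\tau)|=\psi''(s)/3,$$

and the same bound holds with $s$ and $t$ exchanged. So the $xx$ block is nonnegative and the $yy$ block is nonpositive. Composition with the linear maps $x\mapsto(x_a)$ and $y\mapsto(y_a)$ preserves convexity-concavity.

The Hessian in the variables $(x_a,y_a)$ has bounded entries, with at most four nonzero entries per row. Its norm is therefore at most $C$.

At a point of $\mathcal Z$, its nonzero entries involve only the nodes of $\mathcal A(x)\cup\mathcal A(y)$, their parents and children, and the two nodes of depth one. There are at most $16/\tau^2+2\le1/\eta$ such nodes. By (3), the Hessian in $(x,y)$ has norm at most $2C$.

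Finally, near the origin $\ell=\alpha\sum_{|a|=1}\xi_ay_a$, whose gradient has norm at most $1$. With the Lipschitz bound, this bounds the gradient on $\mathcal Z$. ∎

**Lemma 2.** *If $c_0$ is small enough, then for all $(x,y)\in\mathcal Z$ and $1\le j\le T$,*

$$\mathrm{gap}_\omega(x,y)\ge\beta\alpha\Big(\frac78\alpha-x_{\omega_j}\Big).$$

**Proof.** Put $b(x,y)=\sum_{t=1}^Ty_{\omega_t}(x_{\omega_{t-1}}-x_{\omega_t})$. The loss is affine in $\xi$, so on $\mathcal Z$

$$\Big|f_\omega(x,y)-\beta\,b(x,y)-\sum_a\psi(x_a)+\sum_a\psi(y_a)\Big|\le8T\tau^2\le8\tau.$$

Let $w^j=\alpha\sum_{t\le j}v_{\omega_t}$. Then $\|w^j\|^2\le2T\alpha^2\le1$. Each $w^j_a$ is within $\alpha T\eta\le\tau/T$ of $\alpha$ if $a\in\{\omega_1,\dots,\omega_j\}$, and within $\tau/T$ of $0$ otherwise. It follows that

$$\sum_a\psi(w_a^j)\le C\tau\sqrt T,\qquad b(w^T,y)\le2\tau,\qquad b(x,w^j)\ge\alpha(\alpha-x_{\omega_j})-2\tau,$$

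where the last bound comes from telescoping. Since $\psi\ge0$,

$$\mathrm{gap}_\omega(x,y)\ge f_\omega(x,w^j)-f_\omega(w^T,y)\ge\beta\alpha(\alpha-x_{\omega_j})-C\tau\sqrt T.$$

We have $\tau\sqrt T=4c_0\beta\alpha^2$. So the last term is at most $\beta\alpha^2/8$ when $c_0$ is small. ∎

We now bound what communication can reveal about $\omega$. Write one agent's data as $\Xi=(\Xi_a)_{a\in\mathcal T}$, where $\Xi_a\in\{-1,1\}^n$ lists its $n$ signs at node $a$.

For a string $b$, let $P_b$ be the law of $\Xi$ when the signs have mean $\beta$ at the nonempty prefixes of $b$ and mean $0$ elsewhere. The true law is $P_\omega$, and every $P_b$ has full support.

Biasing node $a$ multiplies the density by $\theta(\Xi_a)$, where $\theta(s)=\prod_{i\le n}(1+\beta s_i)$. Under uniform signs,

$$\mathbb E\theta=1,\qquad\mathbb E\theta^2=(1+\beta^2)^n\le e^{1/4}\le4/3.\tag{5}$$

The next lemma shows that a short message from one agent is almost unaffected by the deep part of the path.

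**Lemma 3.** *Fix a string $\omega_j$ with $j+k\le T$, and let $\omega$ be a uniformly random extension of it. Let $g(\Xi)$ take at most $2^J$ values, and write $gP$ for its law under $P$. Then*

$$\mathbb E_\omega\,\mathrm{TV}\big(gP_\omega,\ gP_{\omega_{j+k}}\big)\le5\sqrt J\,(2/3)^{k/2}.$$

**Proof.** Fix $t$ with $j<t\le T$. Let $U$ be the data at depths less than $t$, and let $a$ range over the $2^{t-j}$ descendants of $\omega_j$ at depth $t$.

For a fixed value of $U$, let all remaining signs be uniform, and let $I_a(U)$ be the mutual information between $\Xi_a$ and $g(\Xi)$. The $\Xi_a$ are independent, so

$$\sum_aI_a(U)\le J.\tag{6}$$

Still fixing $U$, let $\nu$ be the law of $g$, and let $\nu_s$ be its law given $\Xi_a=s$. Biasing node $a$ changes $\nu$ by $\mathbb E_s[(\theta(s)-1)(\nu_s-\nu)]$. By the Cauchy–Schwarz inequality, (5) and Pinsker's inequality, the change in total variation is at most

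$$\mathbb E_s\big[|\theta(s)-1|\,\mathrm{TV}(\nu_s,\nu)\big]\le\sqrt{1/3}\,\sqrt{I_a(U)/2}\le\sqrt{I_a(U)}.$$

Under both $P_a$ and $P_{a^-}$, the variable $U$ has the same density $\Theta_a(U)$ relative to its law under $P_{\omega_j}$. This density is a product of $t-j-1$ independent factors $\theta$, so $\mathbb E\Theta_a^2\le(4/3)^{t-j}$.

Take expectations over $U$ under $P_{\omega_j}$. The Cauchy–Schwarz inequality and (6) give

$$\begin{aligned}\mathbb E_\omega\mathrm{TV}(gP_{\omega_t},gP_{\omega_{t-1}})&\le2^{-(t-j)}\,\mathbb E\sum_a\Theta_a(U)\sqrt{I_a(U)}\\&\le2^{-(t-j)}\Big(\sum_a\mathbb E\Theta_a^2\Big)^{1/2}\sqrt J\ \le\ \sqrt J\,(2/3)^{(t-j)/2}.\end{aligned}$$

Summing over $t>j+k$ proves the claim. ∎

**Lemma 4.** *Consider a deterministic protocol with $R'$ rounds. In each round, every agent writes $B'$ bits on a public board. Let $\Pi$ be the transcript, let $\omega$ be uniform, and suppose $R'k\le T$.*

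*Let $\mathbb P$ be the law of $(\omega,\Pi)$ when, given $\omega$, the agents' data are independent with law $P_\omega$. Define $\mathbb P^\circ$ in the same way with $P_{\omega_{R'k}}$. Then, for every event $E$,*

$$\mathbb P(E)\le\tfrac43\,\mathbb P^\circ(E)+35M^2R'\sqrt{R'B'}\,(2/3)^{k/2}.$$

**Proof.** Let $\mathcal C_{m,r}$ be the set of data of agent $m$ consistent with its messages in the first $r$ rounds. This set is determined by the transcript $\Pi_{<r}$ of the earlier rounds and by the agent's message $\Pi_{r,m}$ in round $r$. For independent data, the probability of a transcript is the product of the probabilities of these sets.

Define

$$q_{m,r}=\frac{P_\omega(\mathcal C_{m,r})}{P_{\omega_{rk}}(\mathcal C_{m,r})},\qquad q_{m,0}=1.$$

Let $E_r$ be the event that $q_{m,r}\le1+\frac1{4M}$ for all $m$. On $E_r$, the product of the $q_{m,r}$ over any set of agents is at most $e^{1/4}\le4/3$.

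Fix $m$ and $r$, and put $j=(r-1)k$. Consider two auxiliary laws for $(\omega,\Pi_{<r},\Pi_{r,m})$. In both, every agent other than $m$ receives data from $P_{\omega_j}$.

- Under $\mathbb Q$, agent $m$ receives data from $P_\omega$.
- Under $\mathbb Q'$, agent $m$ receives data from $P_{\omega_{j+k}}$.

By the product formula, the likelihood ratios of this triple are

$$\frac{d\mathbb P}{d\mathbb Q}=\prod_{m'\ne m}q_{m',r-1},\qquad\frac{d\mathbb Q}{d\mathbb Q'}=q_{m,r}.\tag{7}$$

Condition on $\omega_j$ and on the data of the other agents. Under both auxiliary laws, the rest of $\omega$ is still uniform. The pair $(\Pi_{<r},\Pi_{r,m})$ is now a function of agent $m$'s data. It is determined by that agent's own messages, so it takes at most $2^{R'B'}$ values. Lemma 3 gives

$$\mathrm{TV}(\mathbb Q,\mathbb Q')\le\epsilon:=5\sqrt{R'B'}\,(2/3)^{k/2}.$$

Let $\mathcal B=\{q_{m,r}>1+\frac1{4M}\}$. By the second identity in (7),

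$$\epsilon\ge\mathbb Q(\mathcal B)-\mathbb Q'(\mathcal B)\ge\frac{\mathbb Q(\mathcal B)}{4M+1}.$$

By the first identity, $\mathbb P(E_{r-1}\cap\mathcal B)\le\frac43\mathbb Q(\mathcal B)\le7M\epsilon$.

The event $E_0$ always holds, so a union bound over $m$ and $r$ gives $\mathbb P(E_{R'}^c)\le7M^2R'\epsilon$. On $E_{R'}$ we have $d\mathbb P/d\mathbb P^\circ=\prod_mq_{m,R'}\le4/3$, which completes the proof. ∎

**Lemma 5.** *Let $k=\lceil C\Lambda\rceil$ for a large enough absolute constant $C$, and let $T=2(R+2)k$. For every $(R,B)$-protocol there is an $\omega$ such that, on i.i.d. data from $\mathcal D_\omega$, with probability at least $1/2$,*

$$|\hat x_{\omega_t}|\le\tau\quad\text{for all }t>T/2.\tag{8}$$

**Proof.** Draw $\omega$ uniformly and fix the protocol's randomness. Let each agent write all its outgoing messages on the board. Add one round in which the designated agent writes the set $\mathcal A(\hat x)$. The result is a protocol as in Lemma 4, with

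$$R'=R+1,\qquad B'=MB+(T+1)\lceil2/\tau^2\rceil.$$

Under $\mathbb P^\circ$, the bits of $\omega$ after position $R'k$ are uniform given $\omega_{R'k}$ and the transcript. Since $T/2=R'k+k$, each listed node of depth greater than $T/2$ lies on the path with conditional probability at most $2^{-k}$.

By Lemma 4, (8) fails with probability at most

$$\frac43\cdot\frac2{\tau^2}\,2^{-k}+35M^2R'\sqrt{R'B'}\,(2/3)^{k/2}\ \le\ (2MRBnk)^{O(1)}(2/3)^{k/2}.$$

The exponent $O(1)$ is absolute, so this is at most $1/2$ when $C$ is large. Average over the protocol's randomness, and then choose $\omega$. ∎

With this $T$, the required dimension is $4(T+1)/\eta^2=O(n^2T^7)$. This is at most $d_0$ for a suitable constant in the definition of $d_0$.

### A.1 Convex-concave case (Theorem 1)

It suffices to prove each of the two terms on a separate instance. Center the ball at the origin, and let $\varrho=D/(2\sqrt2)$ be its radius.

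*The communication term.* On the event (8), Lemma 2 with $j=T$ and the bound $\tau\le\alpha/8$ give

$$\mathrm{gap}_\omega(\hat z)\ge\frac34\beta\alpha^2=\frac3{32\,T\sqrt n}.$$

Put $h=\min\{G,L\varrho\}$ and use the loss $(h\varrho/C_0)\,\ell(z/\varrho;\xi)$. By Lemma 1, it satisfies Assumption 1. The gap is multiplied by $h\varrho/C_0$. Since gaps are nonnegative and $T=O(R\Lambda)$, Lemma 5 gives the second term of the theorem.

*The statistical term.* The output depends on at most $N=M_Rn$ samples. Take the loss $G\xi\langle v,x\rangle$, where $v$ is a unit vector and $\xi\in\{-1,1\}$ has mean $+b$ or $-b$, with $b=1/(2\sqrt N)$.

As in (5), each law of the $N$ samples is within total variation $\frac12\sqrt{1/3}$ of the uniform law. The two laws are therefore within $0.6$ of each other.

The two gaps are $Gb(\varrho\pm\langle v,\hat x\rangle)$. They are nonnegative and sum to $2Gb\varrho$. Hence one of the two expected gaps is at least $0.4\,Gb\varrho$. ∎

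Corollary 1 follows by comparing each term with $A\,GD/\sqrt{Mn}$.

### A.2 Strongly-convex-strongly-concave case (Theorem 2)

Use the loss

$$\frac L{2C_0}\,\ell(x,y;\xi)+\frac\mu2\|x\|^2-\frac\mu2\|y\|^2 .$$

It is $L$-smooth and $\mu$-strongly-convex-strongly-concave, with $G\le2L$.

The saddle-point inequalities for $z^*$ on the unit balls give $\mathrm{gap}_\omega(z^*)\le2C_0\mu/L$. By the hypothesis on $R\Lambda$, this is at most $1/(64T\sqrt n)=\beta\alpha^2/8$. Lemma 2 then yields $x^*_{\omega_t}\ge\frac34\alpha$ for every $t$.

On the event (8), inequality (3) gives

$$2\|\hat x-x^*\|^2\ge\sum_{t>T/2}(x^*_{\omega_t}-\hat x_{\omega_t})^2\ge\frac T2\Big(\frac58\alpha\Big)^2=\frac{25}{512}.$$

This proves Theorem 2.

For Corollary 2, let $\tilde z$ be the empirical saddle point and $\hat F$ the pooled empirical operator. Strong monotonicity gives $\mu\|\tilde z-z^*\|\le\|\hat F(z^*)-F(z^*)\|$. Hence

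$$\mathbb E\|\tilde z-z^*\|^2\le\frac{4L^2}{\mu^2Mn}.$$

For $C$ large, Markov's inequality gives $\|\tilde z-z^*\|\le0.04$ with probability at least $3/4$. The claim follows because $\sqrt{1/50}-0.04>1/10$. ∎

## B Optimal algorithms

Bold letters denote tuples indexed by the agents, with inner product $\langle\mathbf u,\mathbf v\rangle=\frac1M\sum_m\langle u_m,v_m\rangle$. A single vector is identified with the corresponding constant tuple.

Let $\mathcal L^+$ be the pseudoinverse of $\mathcal L$, and write $\|\mathbf q\|_+^2=\langle\mathbf q,\mathcal L^+\mathbf q\rangle$. Then

$$0\preceq\mathcal L\preceq\tfrac12I,\qquad\|\mathcal L^+\|=4/\rho,\qquad\tfrac1M\operatorname{tr}\mathcal L^+=4\chi .$$

For tuples $\mathbf q$ with zero mean, define

$$\mathcal E(\mathbf d,\mathbf q)=\|\mathbf d\|^2+2\langle\mathbf d,\mathbf q\rangle+\|\mathbf q\|_+^2 .$$

Since $\|\mathbf q\|_+^2\ge2\|\mathbf q\|^2$, this quadratic form is positive definite and $\mathcal E(\mathbf d,\mathbf q)\ge\frac12\|\mathbf d\|^2$.

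**Lemma 6.** *Suppose $\mathbf q$ has zero mean and $\mathbf q'=\mathbf q-\mathcal L(2\mathbf d'-\mathbf d)$. Then*

$$\mathcal E(\mathbf d,\mathbf q)-\mathcal E(\mathbf d',\mathbf q')\ge2\langle\mathbf q+\mathbf d-\mathbf d',\ \mathbf d'\rangle.$$

**Proof.** The left side equals $\mathcal E(\mathbf d-\mathbf d',\mathbf q-\mathbf q')$, which is nonnegative, plus twice

$$\langle\mathbf d-\mathbf d'+\mathbf q-\mathbf q',\,\mathbf d'\rangle+\langle\mathbf d-\mathbf d'+\mathcal L^+(\mathbf q-\mathbf q'),\,\mathbf q'\rangle.$$

Because $\mathbf q'$ has zero mean, $\langle\mathcal L^+(\mathbf q-\mathbf q'),\mathbf q'\rangle=\langle2\mathbf d'-\mathbf d,\mathbf q'\rangle$. The second inner product therefore equals $\langle\mathbf d',\mathbf q'\rangle$. Adding it to the first gives the claim. ∎

**Lemma 7.** *Let $z$ and $r$ be fixed, and let $z^\star$ solve $F+r$. Run Algorithm 1 on fresh batches of size $n_0$. If (1) and (2) hold at the pair $(z,z^\star)$ with constants $H$ and $\zeta$, and $V$ is defined from these constants, then*

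$$\mathbb E\|z^+-z^\star\|^2\le\frac{\|z-z^\star\|^2}{16}+\frac{64V^2}{\mu^2K^2}+\frac{G^2}{\mu^2Mn_0}.$$

**Proof.** Put $p_m=\hat F_m(z^\star)-F(z^\star)$, and let $\bar p$ be the mean of the $p_m$. Define

$$\mathbf d^k=\mathbf u^k-z^\star,\qquad\mathbf q^k=\gamma(\mathbf h^k-\mathbf p+\bar p),\qquad\mathcal E_k=\mathcal E(\mathbf d^k,\mathbf q^k).$$

Each $\mathbf q^k$ has zero mean, and $\mathbf q^{k+1}=\mathbf q^k-\mathcal L(2\mathbf d^{k+1}-\mathbf d^k)$.

Test the inequality defining $u_m^{k+1}$ at $z^\star$, and the inequality defining $z^\star$ at $u_m^{k+1}$. Adding them and using the strong monotonicity of $\hat F_m+r$ gives

$$\big\langle h_m^k+(u_m^k-u_m^{k+1})/\gamma-p_m,\ d_m^{k+1}\big\rangle\ge\mu\|d_m^{k+1}\|^2.$$

Average over $m$, then apply Lemma 6 and Young's inequality:

$$\mathcal E_k-\mathcal E_{k+1}\ge2\gamma\mu\|\mathbf d^{k+1}\|^2+2\gamma\langle\bar p,\mathbf d^{k+1}\rangle\ge\gamma\mu\|\mathbf d^{k+1}\|^2-\frac\gamma\mu\|\bar p\|^2 .$$

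Sum over $k$. Jensen's inequality and $\gamma\mu K=16$ give

$$\|z^+-z^\star\|^2\le\frac{\mathcal E_0}{16}+\frac{\|\bar p\|^2}{\mu^2}.\tag{9}$$

The vector $\bar p$ is an average of $Mn_0$ independent centered vectors, each of variance at most $G^2$. Hence $\mathbb E\|\bar p\|^2\le G^2/(Mn_0)$.

It remains to bound $\mathcal E_0$. Let $w_m=\hat F_m(z)-\hat F_m(z^\star)$. The tuple $\mathbf d^0$ is constant, and $\mathbf q^0$ is $\gamma\mathbf w$ minus its mean. Since $\mathcal L^+$ annihilates constant tuples,

$$\mathcal E_0=\|z-z^\star\|^2+\gamma^2\|\mathbf w\|_+^2 .$$

The $w_m$ are independent, and by (1) each has variance at most $H^2/n_0$. By (2), the tuple $\mathbb E\mathbf w$ is within distance $\zeta$ of its mean. Therefore

$$\mathbb E\|\mathbf w\|_+^2=\|\mathbb E\mathbf w\|_+^2+\frac1M\sum_m\mathcal L^+_{mm}\,\mathbb E\|w_m-\mathbb Ew_m\|^2\le\frac{4\zeta^2}\rho+\frac{4\chi H^2}{n_0}=4V^2.$$

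Substituting into (9) completes the proof. ∎

**Lemma 8 (finite messages).** *Each stage of Algorithm 2 can be implemented with messages of $O(d\log(dMnR/\rho))$ bits, so that its output lies in $\mathcal Z$ and is within $2^{-S}D/5$ of the exact output of that stage.*

**Proof.** Let $\varepsilon=2^{-S}D/(35K)$. Round the vectors to fixed grids as follows:

- each $\hat F_m(z)$ to within $\varepsilon\sqrt\rho/\gamma$;
- each $2u_m^{k+1}-u_m^k$ to within $\varepsilon$;
- each local time average in Step 3 to within $\varepsilon$.

Every agent uses the rounded version of its own transmitted vector, and global sums of grid points are computed exactly. Thus $\mathbf h^k$ keeps zero mean. Finally, project the output onto $\mathcal Z$.

Apply Lemma 6 to the difference of two states $(\mathbf u,\gamma\mathbf h)$. By monotonicity, its right side is nonnegative for an exact iteration. So an exact iteration is nonexpansive in the norm $\sqrt{\mathcal E}$.

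In this norm, rounding perturbs the initial state by at most $2\varepsilon$ and each iteration by at most $\varepsilon$. Since $\mathcal E\ge\frac12\|\mathbf d\|^2$, the output changes by at most

$$\sqrt2(K+2)\varepsilon+\varepsilon\le7K\varepsilon=2^{-S}D/5 .$$

The rounded gradients are of norm at most $G$ before rounding, and $\gamma G\le2D\sqrt{Mn}$. All other rounded vectors lie within $2D$ of $z_0$. Each coordinate, including those of the sums along the spanning tree, therefore needs $O(\log(dMnR/\rho))$ bits. ∎

### B.1 Convex-concave case (Theorems 3 and 4)

Theorem 3 is the case $\Delta=\rho=1$, $\chi\le1$ of Theorem 4, so we prove the latter. The algorithm uses at most $S(K+4\Delta)\le R$ rounds. Also $K\ge R/(4S)$ and $n_0\ge n/(2S)$.

Let $z_s^\star$ solve $F+r_s$, and put $D_s=2^{-s}D$. For $s\ge1$, test the inequalities defining $z_s^\star$ and $z_{s-1}^\star$ at each other's solution. Monotonicity of $F+r_{s-1}$ gives $\langle z_s-z_s^\star,\ z_s^\star-z_{s-1}^\star\rangle\ge0$. Hence

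$$\|z_s-z_s^\star\|^2+\|z_s^\star-z_{s-1}^\star\|^2\le\|z_s-z_{s-1}^\star\|^2.\tag{10}$$

We show by induction that, for $0\le s<S$,

$$\mathbb E\|z_s-z_s^\star\|^2\le D_s^2,\qquad\mathbb E\|z_{s+1}-z_s^\star\|^2\le D_{s+1}^2.\tag{11}$$

The first inequality is clear for $s=0$. Suppose it holds for some $s$. The point $z_s$ and the regularizer $r_s$ depend only on earlier batches, so Lemma 7 applies conditionally on them.

By the choice of $\mu_s$, the last two terms in Lemma 7 sum to at most $D_s^2/64$. Adding the rounding error from Lemma 8 gives

$$\big(\mathbb E\|z_{s+1}-z_s^\star\|^2\big)^{1/2}\le\big(\sqrt{5/64}+1/5\big)D_s\le D_{s+1}.$$

This is the second inequality in (11). By (10), it implies the first inequality for $s+1$.

Let $z^\star=z_{S-1}^\star$. By (10), (11) and the triangle inequality, for $j<S$,

$$\mathbb E\|z^\star-z_j\|\le D_j+\sum_{i>j}D_i\le2D_j.$$

Consequently,

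$$\mathbb E\|r_{S-1}(z^\star)\|\le\sum_{j<S}2\mu_jD_j=2S\mu_0D.$$

By convexity-concavity, and because $z^\star$ solves $F+r_{S-1}$,

$$\mathrm{gap}(z^\star)\le\max_{u\in\mathcal Z}\langle F(z^\star),z^\star-u\rangle\le D\,\|r_{S-1}(z^\star)\|.$$

The gap is $2G$-Lipschitz on $\mathcal Z$. Using (11) once more,

$$\mathbb E\,\mathrm{gap}(z_S)\le2S\mu_0D^2+2GD_S\le16SD\left(\frac{8V}K+\frac G{\sqrt{Mn_0}}\right)+\frac{2GD}{Mn}.$$

Substituting $V\le\zeta/\sqrt\rho+H\sqrt{2S\chi/n}$ and the bounds on $K$ and $n_0$ proves Theorem 4. ∎

### B.2 Strongly-convex-strongly-concave case (Theorem 5)

Since $r=0$, every stage has $z^\star=z^*$. At the pair $(z_s,z^*)$, Lemma 7 applies with $H=L\|z_s-z^*\|$ and $\zeta=\delta\|z_s-z^*\|$.

The choice of $K$ gives $64V^2/(\mu^2K^2)\le\|z_s-z^*\|^2/16$. Hence

$$\mathbb E\|z_{s+1}-z^*\|^2\le\frac18\,\mathbb E\|z_s-z^*\|^2+\frac{G^2}{\mu^2Mn_0}.$$

Strong monotonicity gives $\|z_0-z^*\|\le2G/\mu$. Unrolling the recursion,

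$$\mathbb E\|z_S-z^*\|^2\le\frac{4G^2}{8^S\mu^2}+\frac{8G^2}{7\mu^2Mn_0}\le\frac{CSG^2}{\mu^2Mn}.$$

This proves Theorem 5. ∎
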